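\documentclass[a4paper,11pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{a4wide}
\usepackage{natbib}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cP}{\mathcal{P}_{XZ}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Vol}{\mathrm{Vol}\,}
\newcommand{\given}{\,|\,}

\title{A Short Proof of the Slow Rates Theorem for\\ Robust Semiparametric Efficient Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Robust semiparametric efficiency, introduced by Young and Shah, rests on a hardness result. If only finitely many conditional moments of a covariate are assumed to be estimable, then a nuisance function that is not a weighted combination of the corresponding residuals cannot be estimated at any rate, even locally. We give a proof of this theorem that takes about a page. It perturbs the conditional density by a least squares residual multiplied by a sine wave, and lets the frequency grow with the sample size held fixed. The tools needed are the Riemann--Lebesgue lemma and dominated convergence. The argument also gives more: the lower bound holds at every sample size and in probability, and the minimax risk over a total variation ball of radius $\epsilon$ is of exact order $\epsilon$, however many observations are available.
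\end{abstract}

\section{Introduction}\label{sec:intro}
A semiparametric model usually offers many estimating equations for its parameter of interest, and each comes with nuisance functions that have to be learnt from the data. Classical theory ranks these equations by asymptotic variance \citep{bickel, tsiatis}. This ranking is only useful among equations whose nuisance functions can be learnt accurately enough, so one would like to know which these are.

\citet{rose} answer this question for a family of regression models with a covariate of interest $X$ and further covariates $Z$. The analyst chooses functions $M_1,\ldots,M_J$ and assumes that the regressions of $M_j(X)$ on $Z$ are well behaved. The `slow rates' theorem \citep[Theorem~2]{rose} shows that only combinations of the residuals from these regressions, with weights depending on $Z$, can then be relied upon. This is the central structural result of their work: it determines the class of estimators over which robust semiparametric efficiency (ROSE) is defined, and over which ROSE random forests optimise. Its original proof is long. We show that there is a simple mechanism behind it, which can already be seen in an example.

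\subsection{Motivation: the partially linear model}\label{sec:plm}
Suppose $\E[Y\given X,Z]=X\theta+f(Z)$, and let $W(X,Z)$ be the reciprocal of the conditional variance of $Y$. The efficient estimating equation multiplies the regression error by $W(X,Z)\{X-h(Z)\}$, where $h(Z)=\E[WX\given Z]/\E[W\given Z]$. Take $X\in(-1,1)$ and $Z$ uniform on $(0,1)$, and suppose we are even told that $\E[X\given Z]=0$ and $W(x,z)=1+x/2$. For $t\in(0,1]$ and $k\in\N$, consider the conditional densities
\[
q_k(x\given z)=\frac12+\frac t8\sin(kz)\,(3x^2-1).
\]
As $3x^2-1$ is orthogonal to $1$ and $x$, each $q_k$ is compatible with what we were told. The corresponding nuisance function is
\[
h_k(z)=\frac16+\frac t{30}\sin(kz).
\]
No function is close in $L_2$ to infinitely many of the $h_k$. So if the data were uniform, the chance of a given estimator landing close to $h_k$ would vanish as $k\to\infty$. But $q_k$ is at most $3/2$ times the uniform density, so with $n$ observations drawn using $q_k$ this chance is at most $(3/2)^n$ times larger, and it still vanishes. The general proof is the same, with $3x^2-1$ replaced by a suitable least squares residual.

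\subsection{Our contributions and organisation of the paper}\label{sec:contributions}
The proof in \citet{rose} first builds a perturbation that shifts the nuisance function by an exact constant on a ball. This involves two cases, interpolation at $J+2$ points and smoothing by bump functions. It then cuts the ball into shells with volumes tuned to the given rate, alters the marginal distribution of $Z$, randomises over the shells and diagonalises. Six auxiliary lemmas support the argument. Two observations allow us to dispense with these steps.
\begin{enumerate}[label=(\roman*)]
\item The perturbation only has to move the nuisance function, and the exact amount is immaterial. A single projection provides a direction that does so.
\item The unfavourable distribution may depend on $n$. We can therefore fix $n$ and send the frequency to infinity, and a likelihood ratio bound that is exponential in $n$ then costs nothing.
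\end{enumerate}

Section~\ref{sec:slow} states the slow rates theorem (Theorem~\ref{thm:slow}) and the finite sample result from which we deduce it (Theorem~\ref{thm:finite}). Section~\ref{sec:minimax} determines the local minimax risk up to constants, and Section~\ref{sec:discussion} contains a discussion. The complete proof of the slow rates theorem is Appendix~\ref{app:slow}. Appendices~\ref{app:minimax} and~\ref{app:null} contain the proof of the minimax result and a note on null sets. We use none of the results of \citet{rose}, and we do not revisit their theorems on asymptotic normality and on the consistency of forests.

\subsection{Related literature}\label{sec:literature}
The closest work is that of \citet{rose}, whose proof is the only earlier one we know of. We retain from it the idea of adding to the conditional density a function orthogonal to $1,M_1,\ldots,M_J$; such perturbations are also familiar from the construction of submodels under moment restrictions \citep{bickel, tsiatis}. Their lower bound adapts the slow rates constructions of \citet{cover}, \citet{devroye} and \citet[Ch.~3]{gyorfi}. Constructions of that type can deliver one distribution that is unfavourable for infinitely many sample sizes, which is more than the present theorem asks for.

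Our other ingredients are also classical. That many well separated targets cannot be told apart when likelihood ratios are controlled is the principle behind Fano-type bounds \citep{ibragimov, tsybakov}, and our last step is an elementary limiting form of it. For related links between compactness and uniform consistency, see \citet{ermakov}. Sinusoidal densities are the standard example of weak convergence without convergence in total variation \citep[see][]{bariletto}. In the study of conditional independence testing, whose hardness was established by \citet{shahpeters}, weak limits are used by \citet{boeken} and oscillating families with bounded densities by \citet{sutherland}. What we add is the observation that these ideas, combined with one identity for the nuisance function, prove the slow rates theorem directly.

\subsection{Notation}\label{sec:notation}
We write $[J]:=\{1,\ldots,J\}$, $e_1$ for the first standard basis vector of $\R^d$, and $B_r(z)$ for the open ball of radius $r$ about $z$. For distributions with densities $p$ and $q$, the total variation distance $\TV$ is $\frac12\int|p-q|$. All functions of $(x,z)$ are measurable, and $\E_P[f(X,Z)\given Z=z]$ means $\int_\cX f(x,z)p(x\given z)\,dx$. We drop the arguments $(X,Z)$ inside expectations when this causes no confusion.

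\section{Slow rates for estimating nuisance functions}\label{sec:slow}

\subsection{Setting and main result}
Let $\cX\subset\R$ and $\cZ\subset\R^d$ be open. For $j\in[J]$, fix a measurable function $M_j:\cX\to\R$ and a non-empty class $\mathcal M_j$ of real functions on $\cZ$. As in \citet{rose}, $\cP$ consists of all distributions $P$ of $(X,Z)$ with the following two properties.
\begin{enumerate}[label=(\roman*)]
\item For each $j\in[J]$, the function $m_{P,j}(z):=\E_P[M_j(X)\given Z=z]$ exists and belongs to $\mathcal M_j$.
\item $P$ has a Lebesgue density $p(x\given z)p_Z(z)$ in which both factors are bounded away from zero and infinity, and the family $\{z\mapsto p(x\given z):x\in\cX\}$ is equicontinuous.
\end{enumerate}
Given $U,W:\cX\times\cZ\to\R$, the nuisance function to be estimated is
\[
\phi_P(x,z):=W(x,z)\{U(x,z)-h_P(z)\},\qquad h_P(z):=\frac{\E_P[WU\given Z=z]}{\E_P[W\given Z=z]}.
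\]
An estimator $\hat\phi_n$ is a jointly measurable function of $(x,z)$, of $n$ i.i.d.\ observations from $P$, and possibly of independent randomness whose law does not depend on $P$. Its loss is the random variable $L_P(\hat\phi_n)$, where
\[
L_P(f):=\int (f-\phi_P)^2\,dP\in[0,\infty].
\]
Thus $\E_P[L_P(\hat\phi_n)]=\E_P[\{\hat\phi_n(X,Z)-\phi_P(X,Z)\}^2]$ is the mean squared error at a new observation.

\begin{theorem}[Slow rates; \citealp{rose}]\label{thm:slow}
Let $U$ and $W$ be bounded with $\inf W>0$, and let the families $\{z\mapsto U(x,z):x\in\cX\}$ and $\{z\mapsto W(x,z):x\in\cX\}$ be equicontinuous. Let $P^*\in\cP$ satisfy
\begin{equation}\label{eq:span}
\phi_{P^*}\notin\bigg\{(x,z)\mapsto\sum_{j=1}^Jw_j(z)\{M_j(x)-m_{P^*,j}(z)\}\;:\;w_j:\cZ\to\R\bigg\}.
\end{equation}
Then for any positive sequence $a_n\to0$ and any estimators $(\hat\phi_n)_{n\in\N}$, there are $P_n\in\cP$ with
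\[
\TV(P_n,P^*)\to0\qquad\text{and}\qquad\limsup_{n\to\infty}\frac{\E_{P_n}[L_{P_n}(\hat\phi_n)]}{a_n}\geq1.
\]
\end{theorem}

In \eqref{eq:span} we identify functions of $x$ that agree almost everywhere. The condition therefore says that
\begin{equation}\label{eq:z0}
\begin{gathered}
\text{for some $z_0\in\cZ$, no linear combination of the functions $M_j-m_{P^*,j}(z_0)$}\\
\text{equals $\phi_{P^*}(\cdot,z_0)$ almost everywhere on $\cX$.}
\end{gathered}
\end{equation}
This convention does not weaken the theorem. When $U$, $W$ and the $M_j$ are continuous in $x$, a property used in the original proof, it agrees with the pointwise reading of \eqref{eq:span}. Without that continuity the pointwise reading makes the statement false; see Appendix~\ref{app:null}. Our proof needs no continuity in $x$, and the $M_j$ may be unbounded or linearly dependent.

\subsection{A finite sample lower bound}
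We obtain Theorem~\ref{thm:slow} from the following result by taking the amplitude $\tau$ to be a constant of order $\sqrt{a_n}$. Non-constant amplitudes need no extra work and are used only in Section~\ref{sec:minimax}.

\begin{theorem}[Failure at every sample size]\label{thm:finite}
Under the conditions of Theorem~\ref{thm:slow}, there is a bounded continuous function $\ell:\cZ\to\R$ with $\ell(z_0)>0$ for which the following holds. Given any Lipschitz $\tau:\cZ\to[0,1]$, there are $Q_1,Q_2,\ldots\in\cP$ with $\TV(Q_k,P^*)\leq\frac14\E_{P^*}[\tau(Z)]$ such that, for every $n$ and every estimator $\hat\phi_n$,
\[
\lim_{k\to\infty}\PP_{Q_k}\Big(L_{Q_k}(\hat\phi_n)\geq\tfrac1{10}\E_{P^*}\big[\tau^2(Z)\ell^2(Z)\big]\Big)=1.
\]
\end{theorem}

The sequence $(Q_k)$ depends on neither the sample size nor the estimator, and each $Q_k$ has the same marginal distribution of $Z$ and the same functions $m_{P,j}$ as $P^*$. The conclusion rules out rates in probability as well as in expectation. This matters because the conditions of debiased machine learning \citep{chern} are stated in probability.

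\section{The local minimax risk}\label{sec:minimax}
Theorem~\ref{thm:slow} does not say how close to $P^*$ the unfavourable distributions can be. Concentrating $\tau$ near $z_0$ gives a sharp answer.

\begin{theorem}[Local minimax risk]\label{thm:minimax}
Under the conditions of Theorem~\ref{thm:slow}, there are constants $c_1,c_2>0$ such that for all $n\in\N$ and $\epsilon\in(0,1]$,
\[
c_1\epsilon\;\leq\;\inf_{\hat\phi_n}\;\sup_{P\in\cP\,:\,\TV(P,P^*)\leq\epsilon}\E_P[L_P(\hat\phi_n)]\;\leq\;c_2\epsilon.
\]
The upper bound is attained by $\hat\phi_n=\phi_{P^*}$.
\end{theorem}

Up to a constant factor, then, no amount of data improves on the guess $\phi_{P^*}$ in the worst case over the ball. In particular, Theorem~\ref{thm:slow} holds with $\TV(P_n,P^*)=O(a_n)$, and it fails if we ask for $\TV(P_n,P^*)=o(a_n)$.

\section{Discussion}\label{sec:discussion}
The two covariates play separate roles in our argument. From $X$ we need a bounded direction that the chosen moments do not detect but $\phi_{P^*}$ does. From $Z$ we need room to oscillate. The proof uses no special property of Lebesgue measure on $\cX$, so it applies unchanged with another dominating measure, for example when $X$ is discrete or has an atom.

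Like the original theorem, our results concern the nuisance function $\phi_P$. They show that the usual rate conditions for estimating the target parameter cannot hold locally uniformly under \eqref{eq:span}. They are not lower bounds for the target parameter itself, and it would be interesting to know when the ROSE variance is such a bound over all estimators.

\appendix

\section{Proof of Theorems~\ref{thm:slow} and~\ref{thm:finite}}\label{app:slow}
Write $\phi^*$, $h^*$, $\E_*$ and $\PP_*$ for the objects associated with $P^*$, and $p^*(x\given z)p^*_Z(z)$ for its density. Since $c:=\inf_{x,z}p^*(x\given z)>0$, the set $\cX$ has finite measure and each $M_j$ is Lebesgue integrable. For every $P\in\cP$, the function $\phi_P$ is bounded, and by its definition
\begin{equation}\label{eq:identity}
\E_P[\phi_P\given Z]=0,\qquad \phi^*-\phi_P=W\,(h_P-h^*).
\end{equation}
We use the Riemann--Lebesgue lemma in the following form: if $Z$ has a density and $F(X,Z)$ is integrable, then $\E[F\sin(k\,e_1^\top Z)]$ and $\E[F\cos(k\,e_1^\top Z)]$ tend to zero as $k\to\infty$.

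\begin{proof}[Proof of Theorem~\ref{thm:finite}]
\textbf{Part 1: The direction.}
Let $\omega:=(1+\sum_j|M_j|)^{-1}$. As $\omega M_j^2\leq|M_j|$, the functions $1,M_1,\ldots,M_J$ and $\phi^*(\cdot,z_0)$ all lie in $L_2(\omega\,dx)$. Let
\[
r:=\phi^*(\cdot,z_0)-\beta_0-\sum_{j=1}^J\beta_j\{M_j-m_{P^*,j}(z_0)\}
\]
be the residual from projecting $\phi^*(\cdot,z_0)$ onto the span of $1,M_1,\ldots,M_J$ in this space. If $r=0$ almost everywhere, integrating against $p^*(\cdot\given z_0)$ gives $\beta_0=0$, contrary to \eqref{eq:z0}. Hence $\int\omega r\,\phi^*(\cdot,z_0)\,dx=\int\omega r^2\,dx>0$. The function $\omega r$ is bounded, so a small positive multiple $g$ of it satisfies
\begin{equation}\label{eq:g}
|g|\leq c/2,\qquad\int_\cX g\,dx=0,\qquad\int_\cX gM_j\,dx=0\quad(j\in[J]).
\end{equation}
Put $\ell(z):=\int_\cX g(x)\phi^*(x,z)\,dx$. Then $\ell$ is bounded and $\ell(z_0)>0$. Since $U$, $W$ and $p^*(x\given z)$ are bounded and continuous in $z$, dominated convergence shows that $h^*$, and then $\ell$, is continuous.

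\medskip\noindent\textbf{Part 2: The distributions.}
Let $s_k(z):=\tau(z)\sin(k\,e_1^\top z)$, and let $Q_k$ have marginal density $p^*_Z$ and conditional density
\[
q_k(x\given z):=p^*(x\given z)+s_k(z)g(x).
\]
By \eqref{eq:g}, $q_k(\cdot\given z)$ integrates to one, $m_{Q_k,j}=m_{P^*,j}$ for all $j$, and
\begin{equation}\label{eq:ratio}
\bigg|\frac{q_k(x\given z)}{p^*(x\given z)}-1\bigg|\leq\frac{\tau(z)}2\leq\frac12.
\end{equation}
Equicontinuity is preserved because $s_k$ is Lipschitz and $g$ is bounded. Thus $Q_k\in\cP$, and \eqref{eq:ratio} gives $\TV(Q_k,P^*)\leq\frac14\E_*[\tau]$. We abbreviate the subscript $Q_k$ to $k$.

\medskip\noindent\textbf{Part 3: No function is close to infinitely many $\phi_k$.}
Let $u_k:=s_k\ell$, which is a function of $z$ alone, and $\sigma^2:=\E_*[\tau^2\ell^2]$. By construction, $\E_k[\phi^*\given Z]=u_k$. Taking conditional expectations in the second identity of \eqref{eq:identity}, first under $Q_k$ and then under $P^*$, yields
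\[
u_k=(h_k-h^*)\,\E_k[W\given Z],\qquad-\E_*[\phi_k\given Z]=(h_k-h^*)\,\E_*[W\given Z].
\]
By \eqref{eq:ratio} we have $\E_*[W\given Z]\geq\frac23\E_k[W\given Z]>0$, and so
\[
-\E_*[\phi_ku_k]=\E_*\bigg[\frac{\E_*[W\given Z]}{\E_k[W\given Z]}\,u_k^2\bigg]\geq\tfrac23\,\E_*[u_k^2].
\]
Fix $f\in L_2(P^*)$. Using \eqref{eq:ratio}, then $\frac12a^2\geq\frac23ab-\frac29b^2$ with $a=f-\phi_k$ and $b=u_k$, and then the last display, we obtain
\[
L_k(f)\geq\tfrac12\,\E_*[(f-\phi_k)^2]\geq\tfrac23\,\E_*[fu_k]+\tfrac29\,\E_*[u_k^2].
\]
The Riemann--Lebesgue lemma gives $\E_*[fu_k]\to0$ and, as $2\sin^2y=1-\cos2y$, also $\E_*[u_k^2]\to\sigma^2/2$. Therefore
\begin{equation}\label{eq:escape}
\liminf_{k\to\infty}L_k(f)\geq\sigma^2/9.
\end{equation}
This also holds for $f\notin L_2(P^*)$, since then $L_k(f)=\infty$ by \eqref{eq:ratio}.

\medskip\noindent\textbf{Part 4: Change of measure.}
Fix $n$ and $\hat\phi_n$, and let $A_k:=\{L_k(\hat\phi_n)<\sigma^2/10\}$. Applying \eqref{eq:escape} to each realisation of $\hat\phi_n$ shows that every outcome lies in only finitely many $A_k$. Hence $\PP_*(A_k)\to0$ by dominated convergence. By \eqref{eq:ratio}, the likelihood ratio of the $n$ observations is at most $(3/2)^n$, so
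\[
\PP_k(A_k)\leq(3/2)^n\,\PP_*(A_k)\to0\qquad\text{as }k\to\infty.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slow}]
Let $\kappa:=\E_*[\ell^2]/20$. This is positive because $\ell$ is continuous, $\ell(z_0)>0$, and $p_Z^*$ is positive on the open set $\cZ$. For each $n$, apply Theorem~\ref{thm:finite} with $\tau$ equal to the constant $t_n:=\min(1,\sqrt{a_n/\kappa})$, and let $P_n$ be any $Q_k$ for which the probability there is at least $1/2$. Then $\TV(P_n,P^*)\leq t_n/4\to0$ and
\[
\E_{P_n}[L_{P_n}(\hat\phi_n)]\geq\kappa t_n^2=\min(\kappa,a_n),
\]
which equals $a_n$ for all large $n$.
\end{proof}

\section{Proof of Theorem~\ref{thm:minimax}}\label{app:minimax}
\begin{proof}
For the lower bound, choose $\rho>0$ so small that $B_{2\rho}(z_0)\subset\cZ$, that $\ell\geq\ell(z_0)/2$ on this ball, and that $\Vol B_{2\rho}(z_0)\cdot\sup p_Z^*\leq1$. Put $\delta:=\rho\epsilon^{1/d}$, and let $\tau:\cZ\to[0,1]$ be Lipschitz, equal to one on $B_\delta(z_0)$ and zero outside $B_{2\delta}(z_0)$. Then
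\[
\E_*[\tau]\leq\epsilon,\qquad\E_*[\tau^2\ell^2]\geq\tfrac14\,\ell^2(z_0)\cdot\inf p_Z^*\cdot\Vol B_\rho(z_0)\cdot\epsilon=:10c_1\epsilon.
\]
By Theorem~\ref{thm:finite}, the $Q_k$ lie within distance $\epsilon$ of $P^*$, and $\liminf_k\E_k[L_k(\hat\phi_n)]\geq c_1\epsilon$ for every estimator.

For the upper bound, let $K:=\sup|\phi^*|$ and $\Lambda:=\sup W/\inf W$. Given $P\in\cP$, put $b(z):=\E_P[\phi^*\given Z=z]$, so that $|b|\leq K$. By \eqref{eq:identity}, $b=(h_P-h^*)\E_P[W\given Z]$, and hence $|\phi^*-\phi_P|\leq\Lambda|b|$. As $\E_P[b^2]=\E_P[b\phi^*]$ and $\E_*[b\phi^*]=0$,
\[
L_P(\phi^*)\leq\Lambda^2\big(\E_P[b\phi^*]-\E_*[b\phi^*]\big)\leq2\Lambda^2K^2\,\TV(P,P^*).\qedhere
\]
\end{proof}

\section{Note on null sets in condition~\eqref{eq:span}}\label{app:null}
Continuous functions that agree almost everywhere on the open set $\cX$ agree everywhere. So if $U$, $W$ and the $M_j$ are continuous in $x$, the pointwise reading of \eqref{eq:span} is equivalent to \eqref{eq:z0}.

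In general, \eqref{eq:z0} cannot be relaxed. Suppose it fails and each $\mathcal M_j$ is a singleton. Then every $P\in\cP$ has $m_{P,j}=m_{P^*,j}$, so $\E_P[\phi^*\given Z=z]=0$ for all $z$. By \eqref{eq:identity}, $\phi_P=\phi^*$, and the estimator $\phi^*$ has zero loss throughout $\cP$. For example, take $\cX=\cZ=(0,1)$, $P^*$ uniform, $J=1$, $M_1(x)=x$, $\mathcal M_1=\{z\mapsto1/2\}$, $W=1$ and $U(x,z)=x+\mathbf 1_{\{1/2\}}(x)$. Here \eqref{eq:span} holds when read pointwise, but \eqref{eq:z0} fails, and so does the conclusion of Theorem~\ref{thm:slow}.

\end{document}
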